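\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\I}{\mathbb{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Ui}{\mathbf{U}^\imath}
\newcommand{\Uh}{\widehat{\mathbf{U}}^\imath}
\newcommand{\cA}{\mathcal{A}}
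\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\arxiv}[1]{\texttt{arXiv:#1}}

\title[GKLO representations in symmetrizable type]
{GKLO representations for shifted quantum symmetric pairs: symmetrizable type and faithfulness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct GKLO representations of shifted quantum affine symmetric pairs for every symmetrizable Cartan matrix with a diagram involution. Clifford coefficients allow constant terms at adjacent vertices, and we give a necessary and sufficient condition for the Serre relations to hold. In finite type we prove that these representations are jointly faithful, and deduce a PBW theorem for all shifts.
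\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gerasimov, Kharchev, Lebedev and Oblezin (GKLO) realized Yangians and quantum affine algebras by difference operators \cite{GKLO,GKLOq}. The shifted versions of their homomorphisms link these algebras with affine Grassmannian slices and Coulomb branches \cite{KWWY,BFN,FT19}. Counterparts for shifted twisted Yangians can be found in \cite{BPT,SSX,LWW25}.

Li and Prze\'zdziecki \cite{LP} defined shifted quantum affine symmetric pairs and gave GKLO formulae in split simply-laced type. Lu, Wang and Weekes \cite{LWW} treated the quasi-split $\mathsf{ADE}$ types, and a connection with Coulomb branches was established in \cite{SSWX}. The most general construction known to us is due to Appel, Li, Prze\'zdziecki and Vlaar \cite[\S 9]{ALPV}. It takes values in a completion, and covers finite and affine Cartan matrices other than $\mathsf A_1^{(1)}$ and $\mathsf A_2^{(2)}$. These formulae may contain a \emph{constant term}, i.e., a summand without a difference operator. Constant terms at two adjacent vertices are excluded in \cite{LP,LWW}, and this constraint reappears in \cite{ALPV}.

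Our main result, Theorem \ref{thm:main}, goes further in three ways. First, it applies to all symmetrizable Cartan matrices and all diagram involutions, and needs no completion. Second, it allows constant terms at adjacent vertices, and determines exactly when the formulae respect the Serre relations. This criterion also shows that the constant terms in \cite{LP,LWW} require a hypothesis which is not stated there (Remark \ref{rem:counter}). Third, in finite type, it shows that no non-zero element acts by zero in all GKLO representations. We are not aware of an earlier faithfulness theorem for these representations. It implies a PBW theorem for all finite types and all shifts; the case of split type $\mathsf A$ with anti-dominant shift was obtained in \cite{LPLev}.

We do not check the Serre relations term by term. Instead, we write them as Wick-ordered Drinfeld--Serre relations, using a loop version of the star product method of Kolb and Yakimov \cite{KY,CKY}. The quadratic relations then force the Serre expression to be supported on a \emph{wheel}, in the sense of Feigin--Odesskii shuffle algebras \cite{Enr}. No term containing a difference operator meets this support, and what is left is a short calculation in a Clifford algebra.

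\section{Shifted quantum affine symmetric pairs}

Let $q$ be an indeterminate and $\F$ any field containing $\mathbb C(q)$. Let $(a_{ij})_{i,j\in\I}$ be a generalized Cartan matrix, indexed by a finite totally ordered set, with $d_ia_{ij}=d_ja_{ji}$ for some positive integers $d_i$. Let $\tau$ be an involution of $\I$, possibly trivial, preserving $(a_{ij})$ and $(d_i)$, and let $\I^\tau$ be its fixed point set. Put
\[
q_i=q^{d_i},\qquad q_{ij}=q_i^{a_{ij}},\qquad \delta(z)=\sum_{r\in\Z}z^r,\qquad
\Sigma_n=\{n-1,n-3,\dots,1-n\},
\]
with $\Sigma_0=\emptyset$. Balanced quantum integers and binomials in $q_i$ carry a subscript $i$, and $\Sym$ denotes the sum over all permutations of the variables $w_r$. Define
\[
g_{ij}(x)=\frac{x-q_{ij}}{q_{ij}x-1},\qquad
\zeta_{ij}(z,w)=\begin{cases} q_{ij}z-w&\text{if }a_{ij}\neq0,\\ 1&\text{if }a_{ij}=0,\ i<j,\\ -1&\text{if }a_{ij}=0,\ i>j.\end{cases}
\]
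Then
\begin{equation}\label{eq:g}
g_{ij}=g_{ji}=g_{\tau i,\tau j},\qquad g_{ij}(x)g_{ij}(x^{-1})=1,\qquad
\zeta_{ij}(z,w)g_{ij}(z/w)=-\zeta_{ji}(w,z).
\end{equation}

\subsection{Wick ordering}

Let $\cF$ be the free $\F$-algebra on $e_{i,r}$ ($i\in\I$, $r\in\Z$). We call $e_i(z)=\sum_r e_{i,r}z^r$ a \emph{letter of colour} $i$. Let $\cQ\subset\cF$ be the ideal generated by the coefficients of all
\[
\bQ_{ij}(z,w)=\zeta_{ij}(z,w)e_i(z)e_j(w)+\zeta_{ji}(w,z)e_j(w)e_i(z).
\]
For $a_{ij}<0$ and $n=1-a_{ij}$, set
\begin{align*}
\bS_{ij}&=\Sym\sum_{k=0}^n(-1)^k\qbin nk_i e_i(w_1)\cdots e_i(w_{n-k})\,e_j(z)\,e_i(w_{n-k+1})\cdots e_i(w_n),\\
\bS^0_{ij}(z)&=\sum_{k=0}^n(-1)^k\qbin nk_i e_{i,0}^{n-k}\,e_j(z)\,e_{i,0}^k.
\end{align*}
Define linear maps $\partial_k(v)\colon\cF\to\cF(\!(v)\!)$ by $\partial_k(v)1=0$ and
\[
\partial_k(v)\big(e_i(z)f\big)=\delta_{ik}\,\delta(z/v)f+g_{ik}(z/v)\,e_i(z)\,\partial_k(v)f,
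\]
where $g_{ik}(z/v)$ is expanded at $v=0$.

A \emph{system of currents} in an algebra $\cA$ is a family of series
\[
\bA_i(z)=\sum_r A_{i,r}z^r\in\cA[\![z^{\pm1}]\!],\qquad
\bT_i(z)=\sum_r T_{i,r}z^r\in\cA(\!(z)\!)\qquad(i\in\I).
\]
Its \emph{Wick ordering} is the linear map $N\colon\cF\to\cA$ given by $N(1)=1$ and
\begin{equation}\label{eq:N}
N\big(e_i(z)f\big)=\bA_i(z)N(f)-\bT_{\tau i}(z^{-1})\,N\big(\partial_{\tau i}(z^{-1})f\big).
\end{equation}
The last term is a product of two Laurent series in $z^{-1}$. Explicitly,
\begin{multline}\label{eq:Nword}
N\Big(\prod_{r}e_{i_r}(z_r)\Big)=\bA_{i_1}(z_1)\,N\Big(\prod_{r\ne1}e_{i_r}(z_r)\Big)\\
-\sum_{p>1,\ i_p=\tau i_1}\delta(z_1z_p)\prod_{1<r<p}g_{i_r,i_p}(z_r/z_p)\ \bT_{i_p}(z_p)\,N\Big(\prod_{r\neq1,p}e_{i_r}(z_r)\Big).
\end{multline}
Throughout the paper, a rational function multiplying $\bT_k(v)$ is expanded at $v=0$.

Let $P=(P_i)_{i\in\I}$ be Laurent polynomials with coefficients in the centre of $\cA$. The \emph{$P$-twist} of a system of currents is the system
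\begin{equation}\label{eq:twist}
P_i(z)\bA_i(z),\qquad P_i(z)P_{\tau i}(z^{-1})\bT_i(z).
\end{equation}

\begin{lem}\label{lem:N}
\textup{(a)} The $P$-twist multiplies $N(\prod_r e_{i_r}(z_r))$ by $\prod_rP_{i_r}(z_r)$.

\textup{(b)} Let $i\in\I^\tau$, $a_{ij}<0$ and $n=1-a_{ij}$. Suppose that $\bT_i(z)\in\cA[\![z]\!]$ and that $T_{i,0}$ is central. Let $L,R$ be left and right multiplication by $A_{i,0}$. Then
\[
N(\bS^0_{ij}(z))=H(L,R,T_{i,0})\,\bA_j(z)
\]
for a polynomial $H$ depending only on $n$ and $q_i$, and $H(L,R,0)=\sum_k(-1)^k\qbin nk_iL^{n-k}R^k$.
\end{lem}

\begin{proof}
Part (a) follows from \eqref{eq:Nword} by induction on the length. For (b), let $f$ be a monomial in $e_{i,0}$ and $e_{j,l}$. Then $\partial_i(v)f\in\cF[\![v]\!]$, and $\partial_i(0)f$ is a combination of the monomials obtained by deleting one $e_{i,0}$, with powers of $q_i$ as coefficients. By \eqref{eq:N},
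\[
N(e_{i,0}f)=A_{i,0}N(f)-T_{i,0}N(\partial_i(0)f),\qquad N(e_{j,l}e_{i,0}^k)=A_{j,l}N(e_{i,0}^k).
\]
Both claims follow by induction.
\end{proof}

\subsection{The algebra}

Fix a shift $\mu=(\mu_i)\in\Z^\I$.

\begin{defi}\label{def:U}
The algebra $\Uh_\mu$ is generated over $\F$ by $A_{i,s}$, $T_{i,r}$ and $T_{i,-\mu_i}^{-1}$ $(i\in\I,\ s\in\Z,\ r\ge-\mu_i)$, with the relations
\begin{gather}
\bT_i(z)\bT_j(w)=\bT_j(w)\bT_i(z),\label{R1}\\
\bA_j(w)\bT_i(z)=g_{ij}(w/z)\,g_{\tau i,j}(wz)\,\bT_i(z)\bA_j(w),\label{R2}\\
\begin{split}
&\zeta_{ij}(z,w)\bA_i(z)\bA_j(w)+\zeta_{ji}(w,z)\bA_j(w)\bA_i(z)\\
&\qquad\qquad=\delta_{\tau i,j}\,\delta(zw)\big(\zeta_{ij}(z,w)\bT_j(w)+\zeta_{ji}(w,z)\bT_i(z)\big).
\end{split}\label{R3}
\end{gather}
The algebra $\Ui_\mu$ is its quotient by the \emph{Serre relations}
\begin{equation}\label{R4}
N(\bS_{ij})=0\qquad(a_{ij}<0).
\end{equation}
\end{defi}

Relation \eqref{R3} says that $N(\bQ_{ij})=0$. By Lemma \ref{lem:N}(a), each of \eqref{R1}--\eqref{R4} is preserved by twists.

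\subsection{Comparison with earlier presentations}

As in \cite{LWW}, we set the central element $\mathfrak C$ of \cite{LP} equal to $1$; it is restored by rescaling $z$ by $\mathfrak C^{1/2}$. Put
\begin{equation}\label{eq:dict}
\bT_i(z)=\frac{q_i^{-2}\,\KK_i\boldsymbol\Theta_i(z)}{q_i-q_i^{-1}}\quad(\tau i=i),\qquad
\bT_i(z)=-\frac{\KK_{\tau i}\boldsymbol\Theta_i(z)}{q_i-q_i^{-1}}\quad(\tau i\ne i).
\end{equation}
Then \eqref{R1}--\eqref{R3} become the non-Serre relations of \cite{LP,LWW,Zhang}.

Suppose that $a_{ij}=-1$ and $q_i=q$. By \eqref{eq:Nword} and \eqref{R2}, relation \eqref{R4} says that $\bS_{ij}$, with each $e$ replaced by $\bA$, vanishes if $\tau i\neq i,j$, and otherwise equals
\begin{align}
&\Sym\ \delta(w_1w_2)\,\frac{(q-q^{-1})z(q^2-w_2^2)}{(z-qw_2)(zw_2-q)}\,\bT_i(w_2)\bA_j(z)&&(\tau i=i),\label{eq:S1}\\
&[2](q^2-1)\Sym\ \delta(w_2z)\,\frac{(1-qz^2)\bT_j(z)-(q-z^2)\bT_i(w_2)}{(1-qz/w_1)(1-q^2w_1z)}\,\bA_i(w_1)&&(\tau i=j).\label{eq:S2}
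\end{align}
To compare \eqref{eq:S1} with \cite[Definition 2.1]{LP}, move $\boldsymbol\Theta_i$ to the left in the Serre relation there, and use the identity
\[
[2]zw(1-q^{-2}G)+(1+w^2)(G-q^{-2})=-\frac{(q-q^{-1})z(1-q^2w^2)(1-q^{-2}w^2)}{(z-qw)(zw-q)}
\]
for $G=g_{ij}(z/w)g_{ij}(zw)$. The two relations coincide. Substituting \eqref{eq:dict} into \eqref{eq:S2} gives the remaining Serre relation of \cite[\S2.2]{LWW}. Thus $\Ui_\mu$ is the algebra of \cite{LP} in split simply-laced type, and that of \cite{LWW}, up to the relabelling $\mu_i\leftrightarrow\mu_{\tau i}$, in quasi-split $\mathsf{ADE}$ type. In \S\ref{ss:Zhang} we show that $\Ui_0$ is also the usual affine $\imath$quantum group in split $\mathsf{BCFG}$ type.

A presentation in Kac--Moody type has been obtained by Lu and Pan \cite{LuPan} by $\imath$Hopf algebra methods, and is used in \cite{ALPV}. We do not rely on it, and have not compared it with Definition \ref{def:U} beyond the cases just listed.

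\section{GKLO representations}

\subsection{Representation data}

Let $\nu_i$ be $2$, $1$ or $0$ according as $a_{i,\tau i}$ is positive, negative or zero. For $\mm=(m_i)\in\Z_{\ge0}^\I$, put
\[
\lambda_i=\mu_i+\sum_{j\in\I}a_{ji}m_j.
\]
A \emph{framing} is a tuple $Z=(Z_i)_{i\in\I}$ of polynomials $Z_i(z)\in\F[z^{-1}]$ with non-zero constant coefficients. We write $\deg Z_i$ for the degree in $z^{-1}$. A \emph{representation datum} is a pair $(\mm,Z)$ with $\deg Z_i=\lambda_i+\nu_i$ for all $i$.

\begin{defi}
A framing $Z$ is \emph{admissible} if, for all $i,j\in\I^\tau$ with $a_{ij}<0$ and both signs $\epsilon=\pm1$,
\begin{equation}\label{eq:adm}
Z_j(\epsilon)\prod_{s\in\Sigma_{1-a_{ij}}}Z_i(\epsilon q_i^s)=0 .
\end{equation}
\end{defi}

Any multiple of an admissible framing is admissible. So is any $Z$ such that $1-z^{-2}$ divides $Z_i$ for all $i\in\I^\tau$. In particular, admissible data exist whenever all $\lambda_i\geq0$.

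\subsection{Difference operators with Clifford coefficients}

Consider the sets
\[
\Omega^+=\{(i,k)\mid i\in\I,\ 1\le k\le m_i\},\qquad \Omega^-=\{\bar a\mid a\in\Omega^+\},\qquad\Omega^0=\I^\tau\times\{\pm1\},
\]
regarded as pairwise disjoint, and let $\Omega=\Omega^+\sqcup\Omega^-$. Extend the bar to an involution of $\Omega\sqcup\Omega^0$ which is the identity on $\Omega^0$. The \emph{colour} $|a|$ of $a\in\Omega^+\sqcup\Omega^0$ is its first entry, and $|\bar a|=\tau|a|$. Choose a total order on $\Omega$ which is reversed by the bar.

Let $\LL=\F(x_a^{1/2}\mid a\in\Omega^+)$ be the field of rational functions, and put $x_{\bar a}^{1/2}=x_a^{-1/2}$. For $a\in\Omega$, let $\sigma_a$ be the automorphism of $\LL$ which multiplies $x_a^{1/2}$ by $q_{|a|}$ and fixes $x_b^{1/2}$ for $b\ne a,\bar a$. Set
\[
y_a=q_{|a|}x_a\quad(a\in\Omega),\qquad y_a=\epsilon\quad(a=(i,\epsilon)\in\Omega^0).
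\]
For $a\in\Omega$ we have $\sigma_a(y_a)=q_{|a|}^2y_a$ and $\sigma_a(y_{\bar a})=y_a^{-1}$.

\begin{defi}
\textup{(1)} Let $\cD_0$ be the ring of skew Laurent polynomials over $\LL$ in commuting variables $u_a$ $(a\in\Omega^+)$, with $u_af=\sigma_a(f)u_a$. We put $u_{\bar a}=u_a^{-1}$.

\textup{(2)} Let $\Cl$ be the $\F$-algebra generated by $c_{i,\epsilon}$ $((i,\epsilon)\in\Omega^0)$ with $c_{i,\epsilon}^2=1$, in which $c_{i,\epsilon}$ and $c_{j,\epsilon'}$ anticommute if $\epsilon=\epsilon'$ and $a_{ij}<0$, and commute otherwise.

\textup{(3)} Let $\cD=\cD_0\otimes_\F\Cl$.
\end{defi}

The algebra $\Cl$ is a twisted group algebra of $(\Z/2)^{\Omega^0}$. For each $\Cl$-module $V$, the algebra $\cD$ acts on $\LL\otimes V$, with $u_a$ acting by $\sigma_a$.

\subsection{Special operators}

For $b\in\Omega^+$, let $\ell_b(z)=x_b^{-1/2}-x_b^{1/2}z^{-1}$ and $\ell_{\bar b}(z)=\ell_b(z^{-1})$. For $i\in\I$, and $b\in\Omega$ of colour $j$, define
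\[
Y_{i,b}(z)=\begin{cases}\dfrac1{\ell_b(q_jz)\,\ell_b(q_j^{-1}z)}&\text{if }i=j,\\[12pt]
\displaystyle\prod_{s\in\Sigma_{-a_{ji}}}\ell_b(q_j^sz)&\text{if }i\ne j,\end{cases}
\qquad
\kappa_i(z)=\begin{cases}\dfrac{4(q_i^2-1)}{z^{-1}-z}&\text{if }i=\tau i,\\[8pt] 1&\text{if }i<\tau i,\\-1&\text{if }i>\tau i,\end{cases}
\]
\[
Y_i^+(z)=\prod_{b\in\Omega^+}Y_{i,b}(z),\qquad t_i(z)=\kappa_i(z)\prod_{b\in\Omega}Y_{i,b}(z).
\]
For $a\in\Omega$ of colour $i$, and $b\in\Omega\setminus\{a,\bar a\}$, let
\[
F_{a,b}(z)=\begin{cases}\ell_b(q_i^{-1}z)^{-1}&\text{if }|b|=i,\\ Y_{i,b}(z)&\text{if }|b|\ne i,\ b<a,\\ 1&\text{if }|b|\ne i,\ b>a,\end{cases}
\qquad
\phi_a=\begin{cases}\dfrac{x_a\,\kappa_i(y_a)\,Y_{i,\bar a}(y_a)}{(q_i^{-2}-1)\,\zeta_{i,\tau i}(y_a,y_a^{-1})}&\text{if }a\in\Omega^+,\\[10pt]1&\text{if }a\in\Omega^-.\end{cases}
\]

\begin{defi}
The operators $X_a\in\cD$ are
\[
X_a=\phi_a\prod_{b\in\Omega\setminus\{a,\bar a\}}F_{a,b}(y_a)\ u_a\quad(a\in\Omega),\qquad
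X_a=Y_i^+(\epsilon)\,c_{i,\epsilon}\quad(a=(i,\epsilon)\in\Omega^0).
\]
\end{defi}

\subsection{GKLO homomorphism}

We can now state our main result.

\begin{thm}\label{thm:main}
Let $(a_{ij})$, $\tau$ and $\mu$ be arbitrary.

\textup{(a)} For every representation datum $(\mm,Z)$, the assignment
\begin{equation}\label{eq:GKLO}
\bA_i(z)\mapsto Z_i(z)\sum_{\substack{a\in\Omega\sqcup\Omega^0\\|a|=i}}\delta(z/y_a)X_a,\qquad
\bT_i(z)\mapsto\frac{Z_i(z)Z_{\tau i}(z^{-1})\,t_i(z)}{\zeta_{\tau i,i}(z^{-1},z)},
\end{equation}
with the last function expanded at $z=0$, defines a homomorphism $\Phi_\mu^{\mm,Z}\colon\Uh_\mu\to\cD$.

\textup{(b)} This homomorphism factors through $\Ui_\mu$ if and only if $Z$ is admissible.

\textup{(c)} Suppose that $(a_{ij})$ is of finite type, and fix an admissible framing $P$. Given finitely many non-zero elements of $\Ui_\mu$, there is a representation datum $(\mm,Z)$, with $P_i\mid Z_i$ for all $i$, such that none of them lies in the kernel of $\Phi_\mu^{\mm,Z}$.
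\end{thm}

The three parts are proved in \S\ref{sec:I}, \S\ref{sec:II} and \S\ref{sec:III}, respectively. Part (c) has consequences for the algebra itself. Let
\[
\cH_\mu=\F[T_{i,-\mu_i}^{\pm1},T_{i,r}\mid i\in\I,\ r>-\mu_i]
\]
be the abstract polynomial ring, and let $\mathbf U^+$ be the quotient of $\cF/\cQ$ by the coefficients of all $\bS_{ij}$. The latter is the positive half of the quantum loop algebra. Let $\cB\subset\cF$ be a lift of a basis of $\mathbf U^+$, whose elements are homogeneous for the $\Z_{\ge0}^\I$-grading by colours. Let $\pi\colon\cF\to\Ui_\mu$ be the homomorphism $e_{i,r}\mapsto A_{i,r}$.

\begin{cor}\label{cor:PBW}
Let $(a_{ij})$ be of finite type, and let $\tau$ and $\mu$ be arbitrary.

\textup{(a)} $\Ui_\mu$ is a free left $\cH_\mu$-module with basis $(\pi(f))_{f\in\cB}$.

\textup{(b)} $\Ui_\mu$ has no zero divisors.

\textup{(c)} For every framing $P$, the shift homomorphism $\iota_P\colon\Ui_\mu\to\Ui_{\mu-\deg P}$ given by \eqref{eq:twist} is injective.
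\end{cor}

\begin{rem}\label{rem:theta}
In split simply-laced type, take $\boldsymbol\theta\in\{0,1\}^\I$ and
\[
Z_i(z)=\xi_i(1+z^{-1})(1-q^{\theta_i}z^{-1})\,Z_i'(z),\qquad Z'_i(z)=\prod_{r=1}^{\lambda_i}(1-\mathbf z_{i,r}z^{-1}).
\]
Enlarge $\F$ as needed and put $\mathbf w_{i,k}=y_{(i,k)}$. For suitable scalars $\xi_i$, the images of the imaginary currents are those of \cite[Theorem 3.5]{LP}. If $\boldsymbol\theta=0$, we recover the homomorphism given there, up to an automorphism of $\cD_0$ which multiplies each $u_a$ by an element of $\LL^\times$. Indeed, the exchange relations of Lemma \ref{lem:exch} determine the summands indexed by $\Omega^+$ up to such an automorphism, and \eqref{R3} then determines the others.

For general $\boldsymbol\theta$, condition \eqref{eq:adm} reads
\begin{equation}\label{eq:theta}
Z_j'(1)\,Z_i'(q)\,Z_i'(q^{-1})=0\qquad\text{whenever } a_{ij}=-1,\ \theta_i=0,\ \theta_j=1.
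\end{equation}
An edge with $\theta_i=\theta_j=1$ imposes no condition. For instance, one may take all $\theta_i=1$ and keep the $\mathbf z_{i,r}$ generic.
\end{rem}

\begin{rem}\label{rem:counter}
Condition \eqref{eq:theta} does not appear in \cite[Theorem 3.5]{LP} or \cite[\S3.2]{LWW}, but it cannot be omitted. Take split type $\mathsf A_2$ with $\lambda=\mu=0$ and $\boldsymbol\theta=(0,1)$. The formulae of those papers send $\bA_1(z)$ to zero and $\bA_2(z)$ to a non-zero multiple of $\delta(z)$. This contradicts the relation
\[
A_{1,0}^2\bA_2(z)-[2]A_{1,0}\bA_2(z)A_{1,0}+\bA_2(z)A_{1,0}^2=-q^{-1}\KK_1\bA_2(z)
\]
of the unshifted algebra. The discrepancy comes from the poles of \eqref{eq:S1} at $w_2=q^{\pm1}$ when $z=1$. The case $\boldsymbol\theta=0$ is unaffected.
\end{rem}

\begin{rem}
For $\mm=0$, the theorem gives finite-dimensional representations on $\Cl$-modules. Generators which anticommute along the edges of a Dynkin diagram are familiar from generalized spin representations \cite{HKL}.
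\end{rem}

\section{Proof: part I -- quadratic relations}\label{sec:I}

In this section and the next, we regard the right-hand sides of \eqref{eq:GKLO} as a system of currents in $\cD$, and allow the $Z_i$ to be arbitrary Laurent polynomials. This system is the $Z$-twist of the system with all $Z_i=1$.

\subsection{Auxiliary results}

\begin{lem}\label{lem:Y}
For $b\in\Omega$ of colour $j$, we have $Y_{\tau i,\bar b}(z^{-1})=Y_{i,b}(z)$ and
\[
\sigma_bY_{i,b}(z)=g_{ij}(y_b/z)\,Y_{i,b}(z),\qquad\sigma_bY_{i,\bar b}(z)=g_{\tau i,j}(y_bz)\,Y_{i,\bar b}(z).
\]
Consequently, $t_{\tau i}(z^{-1})=-t_i(z)$ and $\sigma_bt_i(z)=g_{ij}(y_b/z)\,g_{\tau i,j}(y_bz)\,t_i(z)$.
\end{lem}

\begin{proof}
The first identity is clear. For every $b\in\Omega$, the function $\ell_b(z)$ equals $x_b^{-1/2}-x_b^{1/2}z^{-1}$ times $1$ or $-z$. Hence
\begin{equation}\label{eq:ell}
\frac{\sigma_b\ell_b(z)}{\ell_b(z)}=q_j^{-1}\,\frac{z-q_j^2x_b}{z-x_b}.
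\end{equation}
Both for $i=j$ and for $i\ne j$, the ratio $\sigma_bY_{i,b}/Y_{i,b}$ therefore telescopes to $(q_{ij}z-y_b)/(z-q_{ij}y_b)=g_{ij}(y_b/z)$. The formula for $Y_{i,\bar b}(z)=Y_{\tau i,b}(z^{-1})$ follows. For $t_i$, use $\kappa_{\tau i}(z^{-1})=-\kappa_i(z)$.
\end{proof}

\begin{lem}\label{lem:exch}
Let $a,b\in\Omega\sqcup\Omega^0$ have colours $i,j$, with $b\ne a,\bar a$. Then $X_bX_a=g_{ij}(y_b/y_a)X_aX_b$.
\end{lem}

\begin{proof}
Let $a,b\in\Omega$. Suppose that $\sigma_b$ multiplies $F_{a,b}(y_a)$ by $\alpha_{ab}$ and $F_{a,\bar b}(y_a)$ by $\beta_{ab}$. It fixes the other factors of $X_a$, so
\[
X_bX_a=\frac{\alpha_{ab}\beta_{ab}}{\alpha_{ba}\beta_{ba}}X_aX_b.
\]
By Lemma \ref{lem:Y} and \eqref{eq:ell},
\[
\alpha_{ab}=\begin{cases}q_j\dfrac{x_a-x_b}{x_a-q_j^2x_b}&\text{if }i=j,\\[8pt] g_{ij}(y_b/y_a)&\text{if }i\ne j,\ b<a,\\1&\text{otherwise,}\end{cases}\qquad
\beta_{ab}=\begin{cases}q_j\dfrac{1-x_ax_b}{1-q_j^2x_ax_b}&\text{if }i=\tau j,\\[8pt] g_{\tau i,j}(y_ay_b)&\text{if }i\ne\tau j,\ \bar b<a,\\1&\text{otherwise.}\end{cases}
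\]
As $\bar b<a$ is equivalent to $\bar a<b$, we have $\beta_{ab}=\beta_{ba}$. In every case $\alpha_{ab}/\alpha_{ba}=g_{ij}(y_b/y_a)$.

Next, let $a=(i,\epsilon)\in\Omega^0$ and $b\in\Omega$. Since $Y_{i,b}(\epsilon)=Y_{i,\bar b}(\epsilon)$, the ratio $Y_i^+(\epsilon)/Y_{i,b}(\epsilon)$ is fixed by $\sigma_b$, and Lemma \ref{lem:Y} applies. The case $a\in\Omega$, $b\in\Omega^0$ follows by \eqref{eq:g}. For $a,b\in\Omega^0$, the claim is a defining relation of $\Cl$, because $g_{ij}(\pm1)=\mp1$ when $a_{ij}\ne0$.
\end{proof}

For $a\in\Omega\sqcup\Omega^0$ of colour $i$, set $r_a=\big[(1-z/y_a)t_i(z)\big]_{z=y_a}$. The identity $t_{\tau i}(z^{-1})=-t_i(z)$ gives
\begin{equation}\label{eq:rbar}
r_{\bar a}=\big[(1-zy_{\bar a})t_i(z)\big]_{z=y_{\bar a}^{-1}}.
\end{equation}

\begin{lem}\label{lem:prod}
Let $|a|=i$. Then $\zeta_{i,\tau i}(y_a,y_a^{-1})X_aX_{\bar a}$ equals $r_a$ if $a\in\Omega$, and $r_a/2$ if $a\in\Omega^0$.
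\end{lem}

\begin{proof}
Let $a\in\Omega^+$. The definitions give $F_{a,b}(z)F_{\bar a,\bar b}(z^{-1})=Y_{i,b}(z)$. Since $\sigma_a(y_{\bar a})=y_a^{-1}$, we get
\[
X_aX_{\bar a}=\phi_a\prod_{b\ne a,\bar a}Y_{i,b}(y_a).
\]
The claim for $a$ follows, because $[(1-z/y_a)Y_{i,a}(z)]_{z=y_a}=x_a/(q_i^{-2}-1)$.

To prove the claim for $\bar a$, apply $\sigma_a$ to both of its sides. We have $\sigma_a(X_{\bar a}X_a)=X_aX_{\bar a}$, so by \eqref{eq:g} the left-hand side becomes
\[
\zeta_{\tau i,i}(y_a^{-1},y_a)X_aX_{\bar a}=-g_{i,\tau i}(y_a^2)\,r_a.
\]
By \eqref{eq:rbar} and Lemma \ref{lem:Y}, the right-hand side becomes $g_{ii}(1)\,g_{i,\tau i}(y_a^2)\,r_a$, which is the same.

For $a=(i,\epsilon)\in\Omega^0$, both sides equal $\epsilon(q_i^2-1)Y_i^+(\epsilon)^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a)}

At $z=0$, the function $\kappa_i(z)/\zeta_{\tau i,i}(z^{-1},z)$ has order $\nu_i$. The function $Y_{i,b}(z)$ has order $a_{|b|,i}$ for $b\in\Omega^+$, and order $0$ for $b\in\Omega^-$. For a representation datum, the image of $\bT_i(z)$ therefore has order exactly $-\mu_i$, with leading coefficient in $\LL^\times$.

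Twists preserve the relations, so we may check them with all $Z_i=1$. Relation \eqref{R1} is clear.

\subsubsection{Relation \eqref{R2}}
Consider the summand $\delta(w/y_b)X_b$ of $\bA_j(w)$. If $b\in\Omega$, the relation for this summand is the last formula of Lemma \ref{lem:Y}. If $b=(j,\epsilon)\in\Omega^0$, then $X_b$ commutes with $\bT_i(z)$, and $g_{ij}(\epsilon/z)g_{\tau i,j}(\epsilon z)=1$ by \eqref{eq:g}.

\subsubsection{Relation \eqref{R3}}
Expand the left-hand side as a sum over pairs $(a,b)$ of colours $(i,j)$. Pairs with $b\ne a,\bar a$ contribute zero, by Lemma \ref{lem:exch} and \eqref{eq:g}. So do pairs with $b=a\in\Omega$, because
\[
(q_i^2z-w)\,\delta(z/y_a)\,\delta\big(w/(q_i^2y_a)\big)=0.
\]
Only pairs with $b=\bar a$ remain, which settles the case $j\ne\tau i$. If $j=\tau i$, then by Lemma \ref{lem:prod} the left-hand side is $\delta(zw)$ times
\begin{equation}\label{eq:res}
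\sum_{a\in\Omega,\ |a|=i}\big(\delta(z/y_a)\,r_a+\delta(zy_{\bar a})\,r_{\bar a}\big)+\sum_{a\in\Omega^0,\ |a|=i}\delta(z/y_a)\,r_a.
\end{equation}
Since $t_{\tau i}(z^{-1})=-t_i(z)$, the right-hand side is $\delta(zw)$ times the expansion of $t_i(z)$ at $0$ minus its expansion at $\infty$. The poles of $t_i$ other than $0,\infty$ are simple, and they are the points $y_a$, $y_{\bar a}^{-1}$ occurring in \eqref{eq:res}. By partial fractions and \eqref{eq:rbar}, the difference of the two expansions is \eqref{eq:res}. \qed

\section{Proof: part II -- Serre relations}\label{sec:II}

We first determine the support of $N(\bS_{ij})$, using only the quadratic relations. We then compute its image in $\cD$.

\subsection{The support of the Serre expression}

\begin{lem}\label{lem:NQ}
If a system of currents satisfies \eqref{R1}--\eqref{R3}, then $N(\cQ)=0$.
\end{lem}

\begin{proof}
By \eqref{eq:g}, $\partial_k(v)\bQ_{ij}(z,w)=0$. If $\partial_k(v)$ is applied to a product of letters and one factor $\bQ_{ij}(z,w)$, every surviving term thus retains that factor. Hence $\partial_k(v)\cQ\subset\cQ(\!(v)\!)$. By \eqref{eq:N} and induction on the length, it now suffices to prove $N(\bQ_{ij}(z,w)f)=0$ for $f\in\cF$.

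Put $k=\tau i$, $l=\tau j$, $v=z^{-1}$ and $v'=w^{-1}$. Applying \eqref{eq:N} twice, and \eqref{R2} in the third term, gives
\begin{align*}
N\big(e_i(z)e_j(w)f\big)={}&N\big(e_i(z)e_j(w)\big)N(f)-\bA_i(z)\bT_l(v')N(\partial_l(v')f)\\
&-g_{ij}(z/w)\,\bA_j(w)\bT_k(v)N(\partial_k(v)f)\\
&+g_{jk}\big(1/(vv')\big)\,\bT_k(v)\bT_l(v')N\big(\partial_l(v')\partial_k(v)f\big).
\end{align*}
Multiply by $\zeta_{ij}(z,w)$, and add the same expression with $(i,z)$ and $(j,w)$ interchanged. The first terms cancel by \eqref{R3}. The second term of each expression cancels the third term of the other, by \eqref{eq:g}. The fourth terms share the factor $g_{jk}(1/(vv'))\bT_k(v)\bT_l(v')$, in which the powers of both $v$ and $v'$ are bounded below. It remains to see that
\[
\zeta_{ij}(z,w)\,\partial_l(v')\partial_k(v)+\zeta_{ji}(w,z)\,\partial_k(v)\partial_l(v')=0.
\]
Apply both compositions to a product of letters, and consider the terms in which $\partial_k(v)$ deletes position $p$ and $\partial_l(v')$ deletes position $p'$. If $p'<p$, the term of the first composition is $g_{lk}(v'/v)=g_{ij}(z/w)$ times that of the second, so they cancel by \eqref{eq:g}. The case $p<p'$ is symmetric.
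\end{proof}

For the rest of this section, let $a_{ij}<0$ and $n=1-a_{ij}$. Set
\[
J_s=\prod_{r=1}^n(w_r-q_i^sz)\quad(s\in\Sigma_n),\qquad
\Delta=\Sym\prod_{r=1}^n\delta\big(q_i^{2r-n-1}w_r/z\big).
\]
The common zeros of the $J_s$ with $z\ne0$ are the wheels $\{w_1,\dots,w_n\}=\{q_i^sz\mid s\in\Sigma_n\}$.

\begin{lem}\label{lem:wheel}
For each $s\in\Sigma_n$, the coefficients of $J_s\bS_{ij}$ lie in $\cQ$.
\end{lem}

\begin{proof}
We work modulo $\cQ$ and write $q$ for $q_i$. Given $f\in\F[w^{\pm1}]$, let $\mathsf e_0$ and $\mathsf e_1$ be the coefficients of $w^0$ in $zf(w)e_i(w)$ and $wf(w)e_i(w)$. Let $L_0,L_1$ and $R_0,R_1$ be the operators of left and right multiplication by these elements. The relation $\bQ_{ii}=0$ gives $\mathsf e_0\mathsf e_1=q^2\mathsf e_1\mathsf e_0$. Thus $L_0L_1=q^2L_1L_0$ and $R_0R_1=q^{-2}R_1R_0$. Put
\[
M_s=L_1-q^sR_1,\qquad M'_s=q^sL_0-R_0.
\]
The commutation rules, and the relation $\bQ_{ij}(w,z)=0$, give respectively
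\begin{equation}\label{eq:M}
M'_{s-2}M_s=M_{s-2}M'_s,\qquad M'_{n-1}e_j(z)=M_{n-1}e_j(z).
\end{equation}
For $0\le k\le n$, let $W_k$ be the product $M_{1-n}M_{3-n}\cdots M_{n-1}$ with primes on its last $k$ factors. In $W_ke_j(z)$ with $k\ge1$, we can remove the last prime and then move the unprimed factor to the left, by \eqref{eq:M}. Hence $W_ke_j(z)=W_{k-1}e_j(z)$.

For any scalar $t$, we have
\begin{equation}\label{eq:binom}
\sum_{k=0}^n(-1)^k\qbin nk(L_1+tL_0)^{n-k}(R_1+tR_0)^k=\sum_{k=0}^nt^k\qbin nkW_k.
\end{equation}
Indeed, expand the left-hand side by the binomial theorem for $q$-commuting variables. Expand the unprimed and primed parts of $W_k$ by the identity $\prod_{s\in\Sigma_l}(A+q^sB)=\sum_p\qbin lpA^{l-p}B^p$ for commuting $A,B$. Both sides become
\[
\sum_{\alpha+\beta+\alpha'+\beta'=n}(-1)^{\beta+\beta'}\,t^{\alpha+\beta}\,q^{\alpha\alpha'-\beta\beta'}\frac{[n]!}{[\alpha]![\beta]![\alpha']![\beta']!}\,L_1^{\alpha'}R_1^{\beta'}L_0^{\alpha}R_0^{\beta}.
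\]
Now apply \eqref{eq:binom} to $e_j(z)$. The right-hand side gives $\prod_{s\in\Sigma_n}(1+tq^s)\,W_0e_j(z)$, which vanishes for $t=-q^s$, $s\in\Sigma_n$. For this $t$, the left-hand side gives $1/n!$ times the coefficient of $w_1^0\cdots w_n^0$ in $f(w_1)\cdots f(w_n)J_s\bS_{ij}$. The products $f(w_1)\cdots f(w_n)$ span the symmetric Laurent polynomials, and $J_s\bS_{ij}$ is symmetric in the $w_r$. Hence $J_s\bS_{ij}=0$.
\end{proof}

The next statement contains a reduction to equal indices, of the kind known in unshifted finite type from \cite{Dam,Zhang}.

\begin{pro}\label{pro:support}
If a system of currents satisfies \eqref{R1}--\eqref{R3}, then
\[
N(\bS_{ij})=\Delta\cdot N(\bS^0_{ij}(z)).
\]
\end{pro}

\begin{proof}
By Lemmas \ref{lem:NQ} and \ref{lem:wheel}, each $J_s$ annihilates $N(\bS_{ij})$. The polynomial $\prod_r(w_r-tz)-\prod_{s}(q_i^sz-tz)$ has degree less than $n$ in $t$, and takes the value $J_s$ at $t=q_i^s$. By interpolation, its coefficients annihilate $N(\bS_{ij})$. Hence each elementary symmetric polynomial in the $w_r$, and so each symmetric Laurent polynomial, acts on $N(\bS_{ij})$ by its value on the wheel. A symmetric series with this property is determined by its coefficient of $w_1^0\cdots w_n^0$. Both sides of the claimed identity have this property, and for both the coefficient is $n!\,N(\bS_{ij}^0(z))$.
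\end{proof}

\subsection{The image of the Serre expression}

\begin{pro}\label{pro:defect}
For the system \eqref{eq:GKLO}, with any Laurent polynomials $Z_k$, we have $N(\bS_{ij}^0(z))=0$ unless $i,j\in\I^\tau$. If $i,j\in\I^\tau$ then, writing $\Xi_k(z)=Z_k(z)Y_k^+(z)$,
\begin{equation}\label{eq:defect}
N(\bS^0_{ij}(z))=2^n\sum_{\epsilon=\pm1}\delta(\epsilon z)\ \Xi_j(\epsilon)\prod_{s\in\Sigma_n}\Xi_i(\epsilon q_i^s)\ c_{i,\epsilon}^n\,c_{j,\epsilon}.
\end{equation}
\end{pro}

The functions $Y_k^+$ have no zeros or poles in $\pm q^\Z$, and the $c_{k,\epsilon}$ are invertible. Theorem \ref{thm:main}(b) therefore follows from Propositions \ref{pro:support} and \ref{pro:defect}.

We now prove Proposition \ref{pro:defect}. By Lemma \ref{lem:N}(a) and Proposition \ref{pro:support}, we may assume that all $Z_k=1$. Put $E=N(\bS_{ij})$.

\subsubsection{The case $\mm=0$}\label{sss:zero}
Let $i,j\in\I^\tau$. Here $Y_k^+=1$ and $\bT_i(z)\in z^2\F[\![z]\!]$, so Lemma \ref{lem:N}(b) applies with $T_{i,0}=0$. Put $B=A_{i,0}=c_{i,1}+c_{i,-1}$. Then $c_{j,\epsilon}B=-B_\epsilon c_{j,\epsilon}$ with $B_\epsilon=c_{i,\epsilon}-c_{i,-\epsilon}$, and $BB_\epsilon=0$. Therefore
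\[
\sum_{k=0}^n(-1)^k\qbin nk_iB^{n-k}c_{j,\epsilon}B^k=(B^n+B_\epsilon^n)\,c_{j,\epsilon}=2^nc_{i,\epsilon}^n\,c_{j,\epsilon}.
\]
This is \eqref{eq:defect}.

\subsubsection{Removing the difference operators}
Let $\mm$, $i$ and $j$ be arbitrary. Iterate \eqref{eq:Nword} and substitute $\bA_k(z)=\sum_a\delta(z/y_a)X_a$. This writes $E$ as a finite sum of well-defined series, which we call \emph{terms}. A term is specified by:
\begin{itemize}
\item one of the products of letters in $\bS_{ij}$;
\item a set of disjoint \emph{matched pairs} of its letters, each pair having colours $k,\tau k$ for some $k$;
\item for each unmatched letter, a \emph{label} $a\in\Omega\sqcup\Omega^0$ of the same colour.
\end{itemize}
Write $E=E^0+E'$, where $E^0$ collects the terms with no label in $\Omega$.

The commutative ring $\mathcal R=\LL[w_1^{\pm1},\dots,w_n^{\pm1},z^{\pm1}]$ acts on $\cD$-valued series by left multiplication. Its ideal $\cJ$ generated by the $J_s$ annihilates $E$. Each term is annihilated by $\xi\xi'-1$, for the variables $\xi,\xi'$ of any matched pair. It is also annihilated by $\xi-q^{l}y_a$ for some $l\in\Z$, whenever $\xi$ is the variable of a letter with label $a$. Here $q^l$ arises from moving $y_a$ past the operators $X_b$ on its left, so $l=0$ if $a\in\Omega^0$.

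We claim that the annihilator of a term with a label $a\in\Omega$ is comaximal with $\cJ$. If not, the two ideals have a common zero over an algebraic closure of $\LL$. This point is a wheel with one coordinate in $q^\Z y_a$, so all its coordinates lie in $q^\Z y_a$. No two of them have product $1$, so there is no matched pair. Moreover, $y_b\in q^\Z y_a$ only for $b=a$, so every letter has label $a$. This is impossible, as both colours $i\neq j$ occur.

It follows that some $p\in1+\cJ$ annihilates $E'$. Hence
\begin{equation}\label{eq:loc}
E=pE=pE^0.
\end{equation}

\subsubsection{The remainder}
In a term of $E^0$, every letter whose colour is not in $\I^\tau$ must be matched. If $\tau i\ne i$, this is impossible: there are $n\ge2$ letters of colour $i$, and at most one of colour $\tau i$. If $\tau i=i$, the letter of colour $j$ has no possible partner. Thus $E=E^0=0$ unless $i,j\in\I^\tau$.

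Let $i,j\in\I^\tau$. The letter of colour $j$ is never matched, so $z^2-1$ annihilates $E^0$, and hence $E$. The series $E^0$ is the Wick ordering of $\bS_{ij}$ for the system
\[
\sum_\epsilon\delta(\epsilon z)\,Y_k^+(\epsilon)\,c_{k,\epsilon},\qquad
\frac{\kappa_k(z)\,Y_k^+(z)\,Y_k^+(z^{-1})}{\zeta_{kk}(z^{-1},z)}\qquad(k\in\{i,j\})
\]
in $\LL\otimes\Cl$, where $\LL$ is central. Write $Y_k^+=P_k/P_k'$, where $P_k,P'_k\in\LL[z^{-1}]$ have no zeros in $\pm q^\Z$. The $P'$-twist of this system is the $P$-twist of the system of \S\ref{sss:zero}. Let $E^\emptyset$ denote the series $N(\bS_{ij})$ for the latter. By Lemma \ref{lem:N}(a),
\[
P'_j(z)\prod_rP'_i(w_r)\ E^0=P_j(z)\prod_rP_i(w_r)\ E^\emptyset .
\]
Multiply by $p$, and use \eqref{eq:loc} and $\cJ E^\emptyset=0$. By Proposition \ref{pro:support}, we obtain
\[
P'_j(z)\prod_{s\in\Sigma_n}P'_i(q_i^sz)\ E=P_j(z)\prod_{s\in\Sigma_n}P_i(q_i^sz)\ E^\emptyset .
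\]
Both $E$ and $E^\emptyset$ are annihilated by $z^2-1$, and the factor on the left does not vanish at $z=\pm1$. Dividing by it and using \S\ref{sss:zero} gives \eqref{eq:defect}. \qed

\subsection{The unshifted algebra in split type}\label{ss:Zhang}

Formula \eqref{eq:defect} also determines the polynomial $H$ of Lemma \ref{lem:N}(b). Take $\tau=\mathrm{id}$, $\mm=0$, $Z_j=1+z^{-1}$ and $Z_i=\alpha z^{-1}+\beta+\gamma z$. Then
\[
A_{i,0}=Z_i(1)c_{i,1}+Z_i(-1)c_{i,-1},\qquad T_{i,0}=4(1-q_i^{-2})\alpha\gamma.
\]
In \eqref{eq:defect}, move $c_{j,1}$ to the right, cancel it, and specialize the commuting elements $c_{i,\pm1}$ to $1$. This gives
\[
H\big(2\beta,\,-2(\alpha+\gamma),\,4(1-q_i^{-2})\alpha\gamma\big)=\prod_{s\in\Sigma_n}2Z_i(q_i^s).
\]
Since $\alpha,\beta,\gamma$ are arbitrary, pairing $s$ with $-s$ and using \eqref{eq:dict} yields
\[
H(L,R,T_{i,0})=(L-R)^{n\bmod 2}\prod_{s\in\Sigma_n,\ s>0}\big(L^2-(q_i^s+q_i^{-s})LR+R^2+q_i^{-1}[s]_i^2\,\KK_i\big).
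\]
Products of this shape are known from the $q$-Onsager algebra \cite{BV}. For $n=2,3,4$, expanding the product gives the Serre relations of \cite[Definition 3.1]{Zhang} for the mode $A_{i,0}$. Those for the other modes follow by twisting with powers of $z$. By Proposition \ref{pro:support} and \cite[Theorem 3.2]{Zhang}, $\Ui_0$ is therefore the universal affine $\imath$quantum group, with $\mathfrak C=1$, in every split finite type.

\section{Proof: part III -- faithfulness}\label{sec:III}

In this section $(a_{ij})$ is of finite type. We use the link between GKLO operators and shuffle algebras, which is known for shifted quantum affine algebras (see \cite{Tsy}).

\subsection{Auxiliary results}

For $\kk\in\Z_{\ge0}^\I$, let $\Omega_\kk=\{(i,k)\mid i\in\I,\ 1\le k\le\kk_i\}$, and take independent variables $y_a$ $(a\in\Omega_\kk)$. On the degree $\kk$ part of $\cF$, define a linear map by
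\[
\Upsilon(e_{i_1,r_1}\cdots e_{i_n,r_n})=\sum_{(a_1,\dots,a_n)}\ \prod_{p}y_{a_p}^{-r_p}\prod_{p<p'}\omega(a_p,a_{p'}),\qquad
\omega(a,b)=\frac{y_b-q_{|a|,|b|}^{-1}\,y_a}{y_b-y_a}.
\]
The sum runs over the enumerations of $\Omega_\kk$ with $|a_p|=i_p$. We need the injectivity part of a theorem of Negu\c t and Tsymbaliuk.

\begin{thm}[{\cite[Theorem 1.7]{NT}}]\label{thm:NT}
In finite type, $\Upsilon$ induces an injective linear map from the degree $\kk$ part of $\mathbf U^+$ to $\F(y_a\mid a\in\Omega_\kk)$.
\end{thm}

\begin{lem}\label{lem:span}
The elements $\pi(f)$, $f\in\cB$, span $\Ui_\mu$ as a left $\cH_\mu$-module.
\end{lem}

\begin{proof}
Let $U_n$ be the $\cH_\mu$-span of the products of at most $n$ generators $A_{i,r}$. By \eqref{R2}, $A_{j,l}\cH_\mu\subset\sum_{l'}\cH_\mu A_{j,l'}$, so the $U_n$ form an exhaustive algebra filtration. By \eqref{eq:N}, $N(f)-\pi(f)\in U_{n-1}$ for $f$ of length $n$. Hence, by \eqref{R3} and \eqref{R4}, $\pi$ maps each length $n$ element of the kernel of $\cF\to\mathbf U^+$ into $U_{n-1}$. The lemma follows by induction on $n$.
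\end{proof}

\begin{lem}\label{lem:top}
Let $\Phi=\Phi_\mu^{\mm,Z}$ with $Z$ admissible. Let $\xi=\sum_{f\in\cB}h_f\pi(f)$, where $h_f\in\cH_\mu$ vanishes for $f$ of length greater than $n$. Suppose that $\sum_i\kk_i=n$ and $\Omega_\kk\subset\Omega^+$. Then the coefficient of $\prod_{a\in\Omega_\kk}u_a$ in $\Phi(\xi)$ is, up to a factor in $\LL^\times$,
\begin{equation}\label{eq:top}
\sum_{f\in\cB,\ \deg f=\kk}\Phi(h_f)\,\Upsilon(f).
\end{equation}
\end{lem}

\begin{proof}
We have $\Phi(A_{i,r})=\sum_{|a|=i}y_a^{-r}Z_i(y_a)X_a$. A product of at most $n$ operators $X_a$ contributes only if it is $X_{a_1}\cdots X_{a_n}$ for an enumeration of $\Omega_\kk$. Since $\omega(a,b)/\omega(b,a)=g_{|a|,|b|}(y_a/y_b)$, Lemma \ref{lem:exch} shows that
\[
\prod_pZ_{|a_p|}(y_{a_p})\prod_{p<p'}\omega(a_p,a_{p'})^{-1}\ X_{a_1}\cdots X_{a_n}\ \in\ \LL^\times\prod_{a\in\Omega_\kk}u_a
\]
is independent of the enumeration. The claim now follows from the definition of $\Upsilon$.
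\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(c) and Corollary \ref{cor:PBW}}

Consider a finite sum $\xi=\sum_{f\in\cB}h_f\pi(f)$ in which not all $h_f\in\cH_\mu$ are zero. Among the $f$ with $h_f\ne0$, choose one of maximal length $n$, and let $\kk$ be its degree. Choose $M\geq1$ such that the $h_f$ involve only the variables $T_{i,r}$ with $r<M-\mu_i$.

In finite type there is a vector $\mm$ of positive integers with $\sum_ja_{ji}m_j>0$ for all $i$. Replacing it by a large multiple, we may assume that
\[
m_i\ge n,\qquad l_i:=\lambda_i+\nu_i-\deg P_i\ge2M\qquad(i\in\I).
\]
For polynomials $p_i\in\F[z]$ of degree less than $M$ with $p_i(0)\ne0$, set
\[
Z_i(z)=P_i(z)\big(1+z^{-l_i}p_i(z)\big).
\]
Then $(\mm,Z)$ is a representation datum, and $Z$ is admissible. By \eqref{eq:GKLO}, the homomorphism $\Phi=\Phi^{\mm,Z}_\mu$ satisfies
\begin{equation}\label{eq:jet}
z^{\mu_i}\,\Phi(\bT_i(z))\equiv p_i(z)\,G_i(z)\pmod{z^M},
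\end{equation}
where $G_i\in\LL[\![z]\!]^\times$ does not depend on the polynomials $p_j$.

By Theorem \ref{thm:NT}, the elements $\Upsilon(f)\in\LL$, for $f\in\cB$ of degree $\kk$, are linearly independent over $\F$. Hence $\sum_{\deg f=\kk}\Upsilon(f)\otimes h_f$ is a non-zero element of $\LL\otimes_\F\cH_\mu$. The substitution \eqref{eq:jet} is an invertible triangular $\LL$-linear change of variables. Therefore \eqref{eq:top} is a non-zero polynomial over $\LL$ in the coefficients of the $p_i$ and the inverses of the $p_i(0)$. Since $\F$ is infinite, it is non-zero for some choice of the $p_i$. For this choice, $\Phi(\xi)\neq0$ by Lemma \ref{lem:top}.

In particular $\xi\ne0$, and together with Lemma \ref{lem:span} this proves Corollary \ref{cor:PBW}(a). Given finitely many non-zero elements, choose $M$ and $\mm$ large enough for all of them, and apply the last step to the product of the corresponding polynomials. This proves Theorem \ref{thm:main}(c).

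If $1-z^{-2}$ divides every $Z_i$, the image of $\Phi_\mu^{\mm,Z}$ lies in $\cD_0$, which has no zero divisors. By Theorem \ref{thm:main}(c), any two non-zero elements have non-zero images under one such homomorphism. This gives Corollary \ref{cor:PBW}(b).

Finally, let $P$ be any framing and $0\ne\xi\in\Ui_\mu$. Apply Theorem \ref{thm:main}(c) to the admissible framing $(1-z^{-2})P$. We obtain a datum $(\mm,PZ')$ with $Z'$ admissible and $\Phi_\mu^{\mm,PZ'}(\xi)\ne0$. Since $\Phi_\mu^{\mm,PZ'}=\Phi_{\mu-\deg P}^{\mm,Z'}\circ\iota_P$, it follows that $\iota_P(\xi)\ne0$. This proves Corollary \ref{cor:PBW}(c). \qed

\end{document}
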